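\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\cS{{\mathcal S}}
\def\var{\operatorname{var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Limit laws for staircase tableaux]{A short proof of the limit laws for Greek letters in random staircase tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasse--Hartaut and Hitczenko proved that the numbers of Greek letters in a random staircase tableau, in total and on the diagonal, are asymptotically normal, and they found the means and variances. We give a short, self--contained proof of their theorems. The recurrence for adding a column is solved in closed form by one binomial identity. The solution shows that the number of letters $\a$ or $\g$ on the diagonal is distributed as a sum of independent uniform random variables rounded to the nearest integer. The moments and the limit law can then be read off.
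\end{abstract}

\maketitle

\noindent {\em Key words and phrases:} asymptotic normality, rounding, staircase tableaux.

\section{Introduction}

Corteel and Williams \cite{cw} introduced staircase tableaux in order to describe the stationary distribution of the asymmetric exclusion process and the moments of the Askey--Wilson polynomials; see also \cite{cssw,cd}. Dasse--Hartaut and Hitczenko \cite{dh} studied a uniformly random tableau of size $n$. Their principal result is that the number $A_n$ of letters $\a$ or $\g$ on its diagonal has mean $n/2$ and variance $(n+1)/12$, and is asymptotically normal. They also determined the law of the total number of such letters. We reprove these results, which are stated as Theorems~\ref{thm:ent} and~\ref{thm:diag} in Section~\ref{sec:main}.

The proof in \cite{dh} starts from a recurrence for adding a column and iterates it to produce a triangular array of coefficients. The moments are computed as sums over paths in this array. The array is then converted, through Whitney numbers, into the Eulerian numbers of type B, and Bender's theorem is applied to a known generating function of the latter. Hitczenko and Janson \cite{hj} treat general weights. They show that the law of $A_n$ obeys an Eulerian recurrence, and deduce normality from the fact that the associated polynomials have only real roots. Recurrences for the diagonal also follow from the insertion algorithms of \cite{abd,lz}, once these are shown to be bijective; the limit law then needs a separate argument.

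The Eulerian numbers of type B are also known to give the law of a rounded sum of uniform random variables \cite{cl,ss}. Janson \cite{j} derives their moments and asymptotic normality from this fact, and notes that they occur in \cite{dh}. Thus the representation of $A_n$ that we use follows by combining \cite{dh} with \cite{cl} or \cite{j}, and we do not claim it as new.

Our contribution is a direct route from the tableaux to that representation. We obtain the column recurrence of \cite{dh} by switching one letter (Lemma~\ref{lem:col}) and solve it by a short induction (Proposition~\ref{prop:gf}). The solution is a series whose coefficients are volumes of simplices. No array of coefficients, Eulerian recurrence, insertion algorithm, location of roots or singularity analysis is needed. The only result we quote is the classical central limit theorem.

\section{Definitions and notation}

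Take the Young diagram of shape $(n,n-1,\dots,1)$, and call the last box of each row {\it diagonal}. A {\it staircase tableau of size $n$} is a placement of letters $\a,\b,\g,\delta$ in some of the boxes, at most one per box, such that
\begin{itemize}
\item every diagonal box has a letter;
\item a $\b$ or a $\delta$ is always the leftmost letter of its row;
\item an $\a$ or a $\g$ is always the topmost letter of its column.
\end{itemize}
Let $\cS_n$ be the set of these tableaux; $\cS_0$ consists of the empty tableau. We write $\a/\g$ for ``$\a$ or $\g$'', and similarly $\b/\delta$. An {\it $\a/\g$ row} is a row whose leftmost letter is an $\a/\g$, or equivalently a row with no $\b/\delta$. As in \cite{dh}, we consider the following parameters.

\begin{center}
\begin{tabular}{|l|c|}
\hline
number of $\a/\g$ rows & $r_n$\\ \hline
number of $\a/\g$, respectively $\b/\delta$, in the tableau & $\Gamma_n$, $\Delta_n$\\ \hline
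number of $\a/\g$, respectively $\b/\delta$, on the diagonal & $A_n$, $B_n$\\ \hline
\end{tabular}
\end{center}

\noindent They are random variables on $\cS_n$ with the uniform measure. We put $H_n=\sum_{k=1}^n 1/k$ and $H_n^{(2)}=\sum_{k=1}^n1/k^2$.

The central limit theorem is used in the following form (a special case of Lindeberg's theorem, \cite[Chapter~III, \S4]{sh}). If $\xi_1,\xi_2,\dots$ are independent and uniformly bounded, and their partial sums $X_n$ satisfy $\var(X_n)\to\infty$, then $(X_n-\E X_n)/\sqrt{\var(X_n)}$ converges in distribution to $N(0,1)$.

\section{Preliminaries and outline of the argument}

Everything will be derived from the polynomials
\[F_n(z,t)=\sum_{S\in\cS_n}z^{r_n(S)}t^{B_n(S)},\qquad F_0=1,\]
and the recurrence below, which is equivalent to the one in \cite{dh}. At $t=1$ it gives a product, which settles the total numbers of letters. At odd integers $z$ it has an explicit solution, which settles the diagonal.

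\begin{lemma}\label{lem:col}
For $n\ge1$,
\begin{equation}\label{eq:rec}
F_n(z,t)=2(1-t)z\,F_{n-1}(z,t)+2t(z+1)\,F_{n-1}(z+2,t).
\end{equation}
\end{lemma}

\begin{proof}
Each $T\in\cS_n$ is obtained from a unique $S\in\cS_{n-1}$ by attaching a column on the left. Fix $S$ and let $r=r_{n-1}(S)$. The boxes of the new column that may hold letters are the bottom box, which must hold one, and the $r$ boxes in the $\a/\g$ rows of $S$. The only other constraint is that an $\a/\g$ be the topmost letter of the column. Give the column the weight $z^{r_n(T)}$. This is a factor $z$ for each of these $r+1$ boxes that does not receive a $\b/\delta$.

The columns with no $\a/\g$ have total weight $2(z+2)^r$: the bottom box holds $\b$ or $\delta$, and each of the other $r$ boxes is empty or holds $\b$ or $\delta$. Switching the topmost letter, from $\b$ to $\a$ or from $\delta$ to $\g$, maps these columns bijectively onto the columns that do have an $\a/\g$, and multiplies the weight by $z$. So all columns together have weight $2(z+1)(z+2)^r$.

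Two of the columns have an $\a/\g$ at the bottom. Each has weight $z^{r+1}$ and adds no $\b/\delta$ to the diagonal. Every other column adds one. Hence the extensions of $S$ contribute
\[t^{B_{n-1}(S)}\Big(2z^{r+1}+t\big(2(z+1)(z+2)^r-2z^{r+1}\big)\Big)\]
to $F_n(z,t)$. Summing over $S$ gives \eqref{eq:rec}.
\end{proof}

\section{Generating function for the $\a/\g$ rows}

At $t=1$ the recurrence reads $F_n(z,1)=2(z+1)F_{n-1}(z+2,1)$, and therefore $F_n(z,1)=2^n\prod_{k=1}^n(z+2k-1)$. Putting $z=1$ and then normalizing, we obtain the following.

\begin{corollary}\label{cor:rows}
We have $|\cS_n|=4^nn!$ and
\[\E z^{r_n}=\prod_{k=1}^n\frac{z+2k-1}{2k}.\]
That is, $r_n\stackrel d=J_1+\dots+J_n$, where the $J_k$ are independent $\{0,1\}$--valued random variables with $\P(J_k=1)=1/(2k)$.
\end{corollary}

\section{Main results}\label{sec:main}

The two statements below are Theorems~8 and~9 of the arXiv version of \cite{dh}, with the representation \eqref{eq:round} added to the second.

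\begin{theorem}\label{thm:ent}
Let $I_1,I_2,\dots$ be independent $\{0,1\}$--valued random variables with $\P(I_k=0)=1/(2k)$. For every $n\ge1$,
\[\Gamma_n\stackrel d=\Delta_n\stackrel d=\sum_{k=1}^nI_k,\qquad
\E\Delta_n=n-\frac{H_n}2,\qquad
\var(\Delta_n)=\frac{H_n}2-\frac{H_n^{(2)}}4.\]
As $n\to\infty$,
\[\frac{\Delta_n-n+\frac12\ln n}{\sqrt{\frac12\ln n}}\stackrel d\longrightarrow N(0,1),\]
and the same holds for $\Gamma_n$.
\end{theorem}

\begin{theorem}\label{thm:diag}
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1)$. For every $n\ge1$,
\begin{equation}\label{eq:round}
A_n\stackrel d=B_n\stackrel d=\Big\lfloor U_1+\dots+U_n+\frac12\Big\rfloor.
\end{equation}
We have $\E A_n=n/2$ for $n\ge1$ and $\var(A_n)=(n+1)/12$ for $n\ge2$. As $n\to\infty$,
\begin{equation}\label{eq:clt}
\frac{A_n-n/2}{\sqrt{n/12}}\stackrel d\longrightarrow N(0,1),
\end{equation}
and the same holds for $B_n$.
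\end{theorem}

\noindent{\bf Remark:} The condition $n\ge2$ is not stated in \cite{dh}, but it is necessary: $A_1$ is uniform on $\{0,1\}$, so its variance is $1/4$.

\section{Proofs}

Transposing a tableau and exchanging $\a\leftrightarrow\b$, $\g\leftrightarrow\delta$ is an involution of $\cS_n$. It shows that $\Gamma_n\stackrel d=\Delta_n$ and $A_n\stackrel d=B_n$.

Each $\a/\g$ row contains no $\b/\delta$, and each other row contains exactly one. Thus $\Delta_n=n-r_n\stackrel d=\sum_{k=1}^n(1-J_k)$ by Corollary~\ref{cor:rows}. This gives the law, the mean and the variance in Theorem~\ref{thm:ent}. Both $n-\E\Delta_n$ and $\var(\Delta_n)$ are $\frac12\ln n+O(1)$, so the central limit theorem completes the proof of Theorem~\ref{thm:ent}. The rest of this section proves Theorem~\ref{thm:diag}.

\subsection{Solution of the recurrence}

Since $(k+1)\binom j{k+1}=(j-k)\binom jk$ for all integers $j,k\ge0$, we have
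\begin{equation}\label{eq:binom}
(2k+1)\binom jk+(2k+2)\binom j{k+1}=(2j+1)\binom jk.
\end{equation}
The coefficients on the left are the values of $z$ and $z+1$ at $z=2k+1$. So if we expand in binomial coefficients, attaching a column multiplies the $j$th term by $2j+1$, up to a common factor.

\begin{proposition}\label{prop:gf}
For integers $n,k\ge0$ and $0<t<1$,
\begin{equation}\label{eq:gf}
F_n(2k+1,t)=2^n(1-t)^{n+k+1}\sum_{j\ge0}\binom jk(2j+1)^n\,t^{j-k}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, for all $k$ at once. The case $n=0$ is the binomial series. For $n\ge1$, put $z=2k+1$ in \eqref{eq:rec} and apply the induction hypothesis with $k$ and $k+1$. We find that $F_n(2k+1,t)$ equals
\[2^n(1-t)^{n+k+1}\sum_{j\ge0}\left[(2k+1)\binom jk+(2k+2)\binom j{k+1}\right](2j+1)^{n-1}\,t^{j-k},\]
which is \eqref{eq:gf} by \eqref{eq:binom}.
\end{proof}

Taking $k=0$ and dividing by $|\cS_n|=4^nn!$ gives
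\begin{equation}\label{eq:series}
\frac{\E t^{B_n}}{(1-t)^{n+1}}=\sum_{j\ge0}\frac{(j+\frac12)^n}{n!}\,t^j.
\end{equation}

\subsection{Connection to rounded sums}

Let $X_n=U_1+\dots+U_n$ and $Y_n=\lfloor X_n+\frac12\rfloor$. The coefficient of $t^j$ in \eqref{eq:series} is the volume of the simplex
\[\{x\in[0,\infty)^n:\ x_1+\dots+x_n<j+\tfrac12\}.\]
Cut it along the integer grid, as in the classical computation of the law of $X_n$. The part lying in the unit cube with lowest corner $(m_1,\dots,m_n)$ has volume
\[\P(X_n+m_1+\dots+m_n<j+\tfrac12)=\P(Y_n+m_1+\dots+m_n\le j).\]
Writing $m_0$ for the slack in the last inequality, we get
\[\frac{(j+\frac12)^n}{n!}=\sum_{m_0,\dots,m_n\ge0}\P(Y_n+m_0+m_1+\dots+m_n=j).\]
Multiply by $t^j$ and sum over $j$; all terms are nonnegative. The right--hand side becomes $\E t^{Y_n}/(1-t)^{n+1}$. By \eqref{eq:series}, $\E t^{B_n}=\E t^{Y_n}$ for $0<t<1$, which proves \eqref{eq:round}.

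\subsection{Expected value, variance and the limit law}

The remaining argument is a standard one about rounding errors (see \cite{j,hpw} for the variance in question). Write
\[Y_n=U_1+\dots+U_n+\varepsilon_n,\qquad \varepsilon_n=\tfrac12-\{X_n+\tfrac12\},\]
where $\{x\}$ is the fractional part of $x$. For every constant $c$, the variable $\{U_\ell+c\}$ is uniform on $[0,1)$. Hence, for any $\ell\le n$, the error $\varepsilon_n$ is uniform on $(-\frac12,\frac12]$ and independent of $(U_i)_{i\ne\ell}$. In particular $\E Y_n=n/2$.

If $n\ge2$, then for each $i\le n$ we can choose $\ell\ne i$, so $\varepsilon_n$ is independent of $U_i$. Thus $Y_n$ is a sum of $n+1$ pairwise independent variables, each of variance $1/12$, and $\var(Y_n)=(n+1)/12$.

Finally, $|Y_n-X_n|\le\frac12$, so \eqref{eq:clt} follows from the central limit theorem for $X_n$. This completes the proof of Theorem~\ref{thm:diag}. \qed

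\section{Conclusion and further remarks}

The argument also indicates why the Whitney numbers $W(n,k)$ and the Eulerian numbers of type B appear in \cite{dh}. Iterating \eqref{eq:binom} gives the classical expansion $(2j+1)^n=\sum_k2^kk!\,W(n,k)\binom jk$, and \eqref{eq:series} is, up to normalization, the classical series defining the Eulerian polynomials of type B (see \cite{j}). The proof above reaches that series without computing either array. We have treated only the uniform measure; for general weights and for local limit theorems we refer to \cite{hj}.

\end{document}
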